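\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\boite}{\mbox{}\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Maximin principle and sharp memory bounds in private continual counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
We determine how the error of Gaussian mechanisms for differentially private
continual counting depends on their memory. For a stream of length $n$ and $d$
real registers, the least error is of order $d\,n^{1/(4d)}$ when $d\leq\log n$.
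When $d\geq\log n$, it exceeds $\pi^{-1}\log n$ by a quantity of order
$1+e^{-2\pi^2d/\log n}\log n$. In particular, the memory needed to come within
an additive constant of the unconstrained optimum is asymptotic to
$(2\pi^2)^{-1}\log n\log\log n$. The lower bounds allow time-varying and
nonlinear continuous updates of the registers. They adapt the maximin method
used by Baratchart, Chevillard and Qian in rational approximation.

\medskip
{\it Classification numbers (AMS):} 15A60, 41A20, 47B35, 68P27, 68Q17.

\tableofcontents

\section{Introduction}
Publishing the running totals of a stream of numbers while concealing each
individual term is a basic task in differential privacy, known as continual
counting \cite{DNPR,CSS}. A learning algorithm performs this task when it
accumulates private gradients \cite{Kairouz,Denisov}. The mechanisms in use add
correlated Gaussian noise to the totals, and choosing the noise amounts to
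factoring the $n\times n$ lower triangular matrix of ones. In learning
applications each register is as large as the model being trained, so memory
matters as well as accuracy.

When memory is free, the least normalized error is $\pi^{-1}\log n+O(1)$. This
goes back to work of Kwapie\'n and Pe\l czy\'nski \cite{KP} and of Mathias
\cite{Mathias} on triangular truncation; see \cite{FHU,HUU} for the private
setting. The binary tree mechanism \cite{DNPR,CSS} uses $O(\log n)$ registers,
but misses the optimum by a constant factor. The work closest to ours is by
Dvijotham, McMahan, Pillutla, Steinke and Thakurta \cite{DMPST}. Using rational
approximants to the square root, they come within an additive constant of the
optimum with $O(\log^2n)$ registers. A recursive variant of their construction
comes within a factor $1+o(1)$ with slightly more than $\log n$ registers, and
a single buffer beside the running total gives them error $O(n^{1/6})$.
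Andersson and Pagh \cite{AP} obtain near-optimal mechanisms with small memory
by binning.

These results are constructions, and they leave open how much memory is
needed. Can $o(\log n)$ registers give error $O(\log n)$? Can $O(\log n)$
registers give the optimal leading constant? Are $\log^2n$ registers required
to come within an additive constant? The present paper answers all three
questions in the negative. It does so by proving matching upper and lower
bounds for every number of registers (Theorem~\ref{main} and
Corollary~\ref{thresholds}). We are not aware of earlier memory lower bounds of
this kind. The upper bounds improve on those of \cite{DMPST}, which are the
best known to us.

The method comes from the paper \cite{BCQ} by Baratchart, Chevillard and Qian,
which builds on work of Baratchart and Seyfert \cite{BS}. There, one bounds the
error of all rational approximants of a given degree by exhibiting one sphere
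of test functions on which a Hankel operator is large. If the dimension of the
sphere is high enough, each approximant annihilates one of its points. The
quality of the bound depends on how the $L^2$ and $L^\infty$ norms of the test
functions compare. Our mechanisms need not be shift invariant, so they have no
transfer function to which \cite{BCQ} could be applied. They do have a Hankel
block of low rank at every instant. We place a test sphere at each instant and
average over time.

Section~\ref{prelim} fixes notation. Section~\ref{problem} describes the
problem, states the main theorem and converts memory into a rank constraint.
In Section~\ref{dual} we show that a good noise covariance must be close to an
explicit matrix. The lower bounds are proved in Section~\ref{lower}, and
matching mechanisms are built in Section~\ref{upper}. Section~\ref{last} draws
the consequences.

\section{Notations and Preliminaries}
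\label{prelim}
Throughout, $n\geq4$ and $d\geq1$ are integers, and $L=\log n$ is the natural
logarithm. We write $X\lesssim Y$ if $X\leq cY$ for an absolute constant $c$,
and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

We let $A$ be the $n\times n$ matrix with $A_{ij}=1$ for $i\geq j$ and
$A_{ij}=0$ otherwise, and $\one$ a column of ones of the appropriate length.
The operator, Frobenius and trace norms are denoted by $|||\cdot|||$,
$\|\cdot\|_F$ and $\|\cdot\|_*$. They satisfy
\begin{equation}
\label{holder}
\|XY\|_*\leq\|X\|_F\|Y\|_F,\qquad
|\tr(XYZ)|\leq|||X|||\;\|Y\|_*\;|||Z|||.
\end{equation}
If $M$ is an $n\times n$ matrix and $1\leq t<n$, its \emph{Hankel block} at
time $t$ is
\[M^{[t]}=(M_{ij})_{i>t,\ j\leq t}.\]

We use three classical facts. The first is the Borsuk--Ulam theorem: a
continuous map from the unit sphere of $\RR^{d+1}$ into $\RR^d$ takes the same
value at some pair of antipodal points. The second is the Hardy--Littlewood
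maximal inequality: if $w\geq0$ on $\ZZ$, and $w^*(t)$ is the supremum of the
averages of $w$ over intervals of integers containing $t$, then
\begin{equation}
\label{HL}
\#\{t:\ w^*(t)>\alpha\}\leq\frac2\alpha\sum_sw(s),\qquad\alpha>0.
\end{equation}
For the third, let $H^\infty$ be the space of bounded holomorphic functions in
the unit disk $\DD$, whose boundary we denote by $\TT$. If
$f=\sum f_kz^k\in H^\infty$, its de la Vall\'ee Poussin mean
$\mathcal V_Nf=\sum_{k<2N}\min(1,2-k/N)f_kz^k$ satisfies
\begin{equation}
\label{VP}
\|\mathcal V_Nf\|_\infty\leq3\|f\|_\infty,\qquad
|f(r)-\mathcal V_Nf(r)|\leq\frac{r^N}{1-r}\|f\|_\infty\quad(0\leq r<1).
\end{equation}
Indeed, $\mathcal V_Nf$ is twice a Fej\'er mean minus another one, and
$|f_k|\leq\|f\|_\infty$.

We also need a dyadic form of Hardy's inequality.
\begin{lem}
\label{hardy}
If $a_0,a_1,\dots$ are non-negative, then
$\sum_{i\geq0}2^{-i}\bigl(\sum_{m<2^{i+1}}a_m\bigr)^2\leq14\sum_ma_m^2$.
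\end{lem}
{\it Proof:} since $\sum_{m<2^{i+1}}(m+1)^{-1/2}\leq2\cdot2^{(i+1)/2}$, the
Schwarz inequality bounds the $i$-th term by
$4\cdot2^{-(i+1)/2}\sum_{m<2^{i+1}}(m+1)^{1/2}a_m^2$. After summation over $i$,
the coefficient of $a_m^2$ is at most $4/(1-2^{-1/2})<14$.
\boite

\section{Best factorization with prescribed memory}
\label{problem}
Let $A=BC$, with $B\in\RR^{n\times N}$, $C\in\RR^{N\times n}$ and $N$
arbitrary. The associated mechanism maps a stream $x\in\RR^n$ to
\begin{equation}
\label{mech}
y=Ax+B\xi=B(Cx+\xi),
\end{equation}
where $\xi\in\RR^N$ has independent centered Gaussian entries of equal
variance. Two streams are neighbors if they differ in one entry, by at most 1.
A given level of privacy is ensured by taking the standard deviation of the
entries of $\xi$ proportional to the largest Euclidean norm of a column of $C$.
Up to a factor depending only on that level, the largest root mean square error
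of an output is then
\[
\err(B,C)=\max_i\Bigl(\sum_sB_{is}^2\Bigr)^{1/2}\,
\max_j\Bigl(\sum_sC_{sj}^2\Bigr)^{1/2}.
\]
This is the criterion of \cite{FHU,DMPST}. Nothing more about privacy will be
used.

We say that the factorization is \emph{computable with $d$ registers} if $\xi$
can be split into consecutive, possibly empty blocks $\xi_1,\dots,\xi_n$, in
such a way that \eqref{mech} is produced for all $x$ and $\xi$ by a recursion
\begin{equation}
\label{machine}
w_0=0,\qquad w_t=\Phi_t(w_{t-1},x_t,\xi_t)\in\RR^d,\qquad
y_t=\Psi_t(w_{t-1},x_t,\xi_t),
\end{equation}
where the $\Phi_t$ are continuous. The maps $\Phi_t,\Psi_t$ are otherwise
arbitrary, and may depend on $n$. Continuity prevents several real numbers from
being packed into the digits of one. All registers are counted, including the
one that holds the running total.

\medskip
\noindent{\bf Problem S(n,d):} \emph{Minimize $\err(B,C)$ over the
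factorizations $A=BC$ which are computable with $d$ registers.}
\medskip

The lower bounds will be proved for a relaxed problem, where maxima are
replaced by averages.

\medskip
\noindent{\bf Problem H(n,d):} \emph{Minimize $n^{-1}\|B\|_F\|C\|_F$ over the
pairs of lower triangular $n\times n$ matrices such that $A=BC$ and}
\begin{equation}
\label{rank}
\rank\,[\,\one,\,B^{[t]}\,]\leq d,\qquad1\leq t<n.
\end{equation}

We denote the infima in these two problems by $E(n,d)$ and $e(n,d)$
respectively. For linear time-varying systems, the link between state dimension
and Hankel ranks is classical \cite{DV}. The Borsuk--Ulam theorem extends it to
\eqref{machine}, as in the theory of nonlinear widths \cite{DHM}.

\begin{prop}
\label{relax}
We have $e(n,d)\leq E(n,d)$.
\end{prop}
{\it Proof:} let $A=BC$ be computable with $d$ registers. Fix $t<n$, and set
$x_s=0$, $\xi_s=0$ for $s>t$. By \eqref{mech}, the vector $(y_s)_{s>t}$ is a
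linear function $\Gamma_tv$ of $v=(x_s,\xi_s)_{s\leq t}$. By \eqref{machine},
it depends only on $w_t$, which is a continuous function of $v$. Suppose that
$\Gamma_t$ is injective on some subspace of dimension $d+1$. The unit sphere of
this subspace contains a point with $w_t(v)=w_t(-v)$. Then
$\Gamma_tv=-\Gamma_tv$, a contradiction. Hence $\rank\Gamma_t\leq d$.

The range of $\Gamma_t$ contains $\one$, which is the response to $x_1=1$. It
also contains the columns of $(BB^T)^{[t]}$, because the first $t$ rows of $B$
vanish in the columns corresponding to $\xi_{t+1},\dots,\xi_n$.

Since $B$ has rank $n$, we can write $BB^T=B_0B_0^T$ with $B_0$ lower
triangular and invertible. The block $(BB^T)^{[t]}$ equals $B_0^{[t]}$ times an
invertible $t\times t$ matrix, so $B_0$ satisfies \eqref{rank}. The matrix
$C_0=B_0^{-1}A$ is lower triangular, and equals $(B_0^{-1}B)C$, where
$B_0^{-1}B$ has orthonormal rows. Thus $\|C_0\|_F\leq\|C\|_F$ and
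$\|B_0\|_F=\|B\|_F$. Finally, $\|B\|_F\|C\|_F\leq n\err(B,C)$.
\boite

We can now state the main result.
\begin{theorem}
\label{main}
For all $n\geq4$ and $d\geq1$,
\begin{align}
\label{small}
E(n,d)&\asymp d\,n^{1/(4d)}&&\text{if }d\leq\log n,\\
\label{large}
E(n,d)-\frac{\log n}{\pi}&\asymp1+\exp\Bigl(-\frac{2\pi^2d}{\log n}\Bigr)\log n
&&\text{if }d\geq\log n.
\end{align}
The same estimates hold for $e(n,d)$. The upper bounds are attained by explicit
lower triangular Toeplitz factorizations, computed by linear time-invariant
recursions.
\end{theorem}
In view of Proposition~\ref{relax}, this follows from Theorems~\ref{lowlarge},
\ref{lowsmall} and~\ref{up} below.

\section{Duality in the factorization problem}
\label{dual}
Testing $A$ against a Hilbert matrix is the classical way to bound its
factorization norms from below \cite{KP}. We shall keep track of the defect in
this argument. Put
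\[U_{ij}=\frac1{\pi(j-i+\frac12)},\qquad1\leq i,j\leq n.\]
The numbers $1/(\pi(k+\frac12))$, $k\in\ZZ$, are the Fourier coefficients of
the unimodular function $\mathrm ie^{-\mathrm i\theta/2}$ on $(0,2\pi)$. Hence
$|||U|||\leq1$. Summing along columns, we find that the matrix $K=AU$ has
entries
\begin{equation}
\label{defK}
K_{ij}=\frac{\eta_j-\eta_{|i-j|}}{\pi},\qquad\text{where}\quad
\eta_k=\sum_{l=1}^k\frac1{l-\frac12}=\int_0^1\frac{1-r^k}{(1-r)\sqrt r}\,dr.
\end{equation}

\begin{prop}
\label{stab}
Let $A=BC$ and $E=n^{-1}\|B\|_F\|C\|_F$. Then $E\geq(L+\frac12)/\pi$, and
\begin{equation}
\label{defect}
\|BB^T-K\|_*^2\leq2n^2E\,(E-L/\pi).
\end{equation}
\end{prop}
We understand \eqref{defect} after $B$ and $C$ have been multiplied by
reciprocal constants so that
\begin{equation}
\label{balance}
\|B\|_F^2=\|C\|_F^2=nE.
\end{equation}
This changes neither $E$ nor the condition \eqref{rank}.

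\medskip\noindent
{\it Proof:} for $k\geq1$ we have
$\eta_k\geq2+\log\frac{2k+1}3\geq\log k+\frac32$. As $\log n!\geq nL-n$, it
follows that $\tr K\geq n(L+\frac12)/\pi$. Therefore
\[
0\leq\|B^T-CU\|_F^2=\|B\|_F^2+\|CU\|_F^2-2\tr K
\leq2n\Bigl(E-\frac{L+\frac12}\pi\Bigr).
\]
This proves the first assertion. The second follows from \eqref{holder} and the
identity $BB^T-K=B(B^T-CU)$.
\boite

Thus a nearly optimal mechanism with $d$ registers yields a good approximant to
$K$, in trace norm, whose Hankel blocks have rank at most $d$. This is a
time-varying counterpart of rational approximation of degree $d$.

\section{Lower bounds}
\label{lower}
\subsection{A maximin inequality in trace norm}
For a polynomial $v$ with $v(1)=0$, we set
\[Q(v)=\frac1\pi\int_0^1|v(r)|^2\,\frac{\sqrt r}{1-r}\,dr.\]
For a finite-dimensional complex space $V$ of such polynomials, we let
\[\lambda(V)=\min\{Q(v):\ v\in V,\ \|v\|_\infty=1\}.\]
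The next result is modeled on \cite[Theorem 4]{BCQ}. As there, a Hankel form is
minimized over the $H^\infty$ unit sphere of a space whose dimension exceeds
the admissible rank. Here the $H^\infty$ normalization is what allows the
contributions of different instants to be added.

\begin{theorem}
\label{maximin}
Let $2p\leq n$, and let $V$ be a complex space of dimension $m>d$, consisting
of polynomials of degree less than $p$ that vanish at $1$. If $M$ is an
$n\times n$ matrix with $\rank M^{[t]}\leq d$ for all $t$, then
\begin{equation}
\label{maximineq}
\|K-M\|_*\geq(n-2p+1)(m-d)\,\lambda(V).
\end{equation}
\end{theorem}
{\it Proof:} let $p\leq t\leq n-p$ and $v=\sum_{k<p}v_kz^k\in V$. Define
$J_t^-v\in\CC^n$ by placing $v_k$ in position $t-k$, and $J_t^+v\in\CC^n$ by
placing $v_k$ in position $t+1+k$. The other entries are zero. Since
$\sum v_k=0$, formula \eqref{defK} gives
\begin{equation}
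\label{hankelform}
\langle KJ_t^-v,J_t^+v\rangle
=\frac1\pi\sum_{j,k}(\eta_{t-k}-\eta_{j+k+1})\,v_k\bar v_j=Q(v).
\end{equation}

The vector $J_t^-v$ is supported in $\{1,\dots,t\}$. So the $v\in V$ for which
$MJ_t^-v$ vanishes in all positions beyond $t$ form a subspace of dimension at
least $m-d$. In this subspace choose $v_{t,1},\dots,v_{t,m-d}$, orthonormal for
the positive definite Hermitian form $Q$. Let $X_\pm$ be the matrix whose
columns are the vectors $J_t^\pm v_{t,l}$, for all $t$ and $l$. Since $J_t^+v$
is supported beyond $t$, we get from \eqref{hankelform} that
\begin{equation}
\label{trace}
\tr\bigl(X_+^*(K-M)X_-\bigr)=(n-2p+1)(m-d).
\end{equation}

It remains to bound $|||X_\pm|||$. Fix a $Q$-orthonormal basis $e_1,\dots,e_m$
of $V$. For $\zeta\in\TT$,
\[
\sum_{l=1}^m|e_l(\zeta)|^2=\max_{v\in V\setminus\{0\}}
\frac{|v(\zeta)|^2}{Q(v)}\leq\frac1{\lambda(V)}.
\]
Let $y\in\CC^n$ and $Y(\zeta)=\sum_s\bar y_s\zeta^s$. We apply Bessel's
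inequality to the linear form $v\mapsto\langle J_t^\pm v,y\rangle$ for each
$t$, and then Parseval's identity to the sum over $t$:
\[
\|X_\pm^*y\|_2^2\leq\sum_{l=1}^m\sum_t|\langle J_t^\pm e_l,y\rangle|^2
\leq\frac1{2\pi}\int_0^{2\pi}|Y(e^{\mathrm i\theta})|^2
\sum_{l=1}^m|e_l(e^{\mp\mathrm i\theta})|^2\,d\theta
\leq\frac{\|y\|_2^2}{\lambda(V)}.
\]
Hence $|||X_\pm|||\leq\lambda(V)^{-1/2}$, and \eqref{maximineq} follows from
\eqref{trace} and \eqref{holder}.
\boite

\subsection{Application to large memory}
The test space is obtained by transplanting band-limited functions from a strip
to the disk. Its dimension is estimated by Landau's trace argument
\cite{Landau}.

\begin{lem}
\label{test}
There is an absolute constant $n_0$ with the following property. If $n\geq n_0$
and $d\leq L^{3/2}$, there is a space $V$ of polynomials of degree less than
$2\lfloor n/8\rfloor$, vanishing at $1$, such that
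\[\dim V\geq d+L,\qquad\lambda(V)\gtrsim e^{-\pi^2d/L}.\]
\end{lem}
{\it Proof:} put
\[
\Lambda=L-3\log L,\qquad I=[2,2+\Lambda],\qquad
\sigma=\frac{\pi(d+2L)}\Lambda,\qquad N=\lfloor n/8\rfloor.
\]
As $d\leq L^{3/2}$, we have for large $n$
\begin{equation}
\label{sigma}
\pi\sigma=\pi^2d/L+O(1)=O(\sqrt L).
\end{equation}
Let $P$ be the orthogonal projection of $L^2(\RR)$ onto the functions whose
Fourier transform is supported in $[-\sigma,\sigma]$. It is convolution with
$k(u)=\sin(\sigma u)/(\pi u)$. The operator $T=P\chi_IP$ has its eigenvalues in
$[0,1]$, and $\tr T=\sigma\Lambda/\pi=d+2L$. Moreover,
\[
\tr T-\tr T^2=\int_I\int_{\RR\setminus I}k(u-u')^2\,du'\,du
=\int_\RR\min(|u|,\Lambda)\,k(u)^2\,du
\leq\frac2{\pi^2}\Bigl(\frac32+\log(\sigma\Lambda)\Bigr),
\]
as one sees by splitting the last integral at $|u|=1/\sigma$ and $|u|=\Lambda$.
The function $\mu-2(\mu-\mu^2)$ is at most $0$ on $[0,\frac12]$ and at most $1$
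on $[\frac12,1]$. So the number of eigenvalues of $T$ in $[\frac12,1]$ is at
least $d+2L-1-\log(\sigma\Lambda)$, which exceeds $d+L+1$ for large $n$. Let
$W$ be the span of the corresponding eigenfunctions. Each $F\in W$ is entire,
and
\begin{equation}
\label{PW}
\int_I|F|^2\,du\geq\frac12\|F\|_2^2,\qquad
\sup_{|\mathrm{Im}\,u|\leq\pi/2}|F(u)|^2
\leq\frac{\|F\|_2^2}{2\pi}\int_{-\sigma}^\sigma e^{\pi|\nu|}\,d\nu
\leq e^{\pi\sigma}\|F\|_2^2.
\end{equation}

The function $\log\frac{1+z}{1-z}$ maps $\DD$ onto the strip
$|\mathrm{Im}\,u|<\pi/2$. To $F\in W$ we associate
\[f(z)=F\Bigl(\log\frac{1+z}{1-z}\Bigr)\in H^\infty,\qquad v=\mathcal V_Nf.\]
By \eqref{VP} and \eqref{PW}, $\|v\|_\infty^2\leq9e^{\pi\sigma}\|F\|_2^2$.
If $u\in I$ and $r=\tanh(u/2)$, then $1-r\geq e^{-u}\geq e^{-2}L^3/n$. So
\eqref{VP} gives, for large $n$,
\[|v(r)-F(u)|\leq n\,e^{-L^3/100}\,e^{\pi\sigma/2}\|F\|_2
\leq\frac{\|F\|_2}{5\sqrt\Lambda}.\]
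Together with \eqref{PW}, this implies
\begin{equation}
\label{vlow}
\int_I|v(\tanh(u/2))|^2\,du\geq\frac14\|F\|_2^2.
\end{equation}
In particular the linear map $F\mapsto v$ is injective. Let $V$ consist of the
polynomials in its range that vanish at $1$. Then $\dim V\geq d+L$. For
$u\geq2$ we have
\[\frac{\sqrt r}{1-r}\,dr=\frac{\sqrt r\,(1+r)}2\,du\geq\frac12\,du.\]
Hence \eqref{vlow} yields
$Q(v)\geq\|F\|_2^2/(8\pi)\geq e^{-\pi\sigma}\|v\|_\infty^2/(72\pi)$ for
$v\in V$, and we conclude by \eqref{sigma}.
\boite

\begin{theorem}
\label{lowlarge}
For all $n\geq4$ and $d\geq1$, we have
$e(n,d)-L/\pi\gtrsim1+Le^{-2\pi^2d/L}$.
\end{theorem}
{\it Proof:} let $(B,C)$ be admissible in Problem H($n,d$), with value $E$, and
normalized by \eqref{balance}. By Proposition~\ref{stab},
$E-L/\pi\geq1/(2\pi)$. This is enough if $n<n_0$ or $d>L^{3/2}$, because
$Le^{-2\pi^2d/L}\lesssim1$ in these cases. If $E>L$, then $E-L/\pi>L/2$, which
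is also enough.

In the remaining case we apply Theorem~\ref{maximin} to $M=BB^T$, with the
space from Lemma~\ref{test} and $p=2\lfloor n/8\rfloor$. This is permitted
because $B$ is lower triangular, so that the columns of $M^{[t]}$ lie in the
range of $B^{[t]}$. We obtain
\[\|BB^T-K\|_*\gtrsim nLe^{-\pi^2d/L}.\]
Since $E\leq L$, it follows from \eqref{defect} that
$E-L/\pi\gtrsim Le^{-2\pi^2d/L}$.
\boite

\subsection{Application to small memory}
When $d$ is small, the covariance need not be close to $K$. We then take the
test vectors from the factorization itself: they are averages of columns of $C$
over well separated time scales. At a suitable instant, the Hankel block of $B$
will be injective on their span, even modulo constants.

\begin{theorem}
\label{lowsmall}
If $1\leq d\leq L$, then $e(n,d)\gtrsim d\,n^{1/(4d)}$.
\end{theorem}
{\it Proof:} let $(B,C)$ be admissible in Problem H($n,d$), with value $E$, and
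normalized by \eqref{balance}. Entries with an index outside $\{1,\dots,n\}$
are taken to be zero. Let $p$ be the largest integer such that $2^{p+2}\leq n$.
For each \emph{scale} $i\in\{0,\dots,p\}$, put
\[
f_i(s)=2^{-i/2}\sum_{0\leq m<2^{i+1}}|B_{s+m,s}|,\qquad
g_i(s)=2^{-i/2}\sum_{0\leq m<2^{i+1}}|C_{s,s-m}|,\qquad
w_i=f_i^2+g_i^2.
\]
By Lemma~\ref{hardy}, $\sum_i\sum_sw_i(s)\leq28nE$. Set $\alpha=112E/d$, and
note that $\alpha\geq1$ because $E\geq L/\pi\geq d/\pi$. Call the scale $i$
\emph{bad} at time $t$ if $w_i^*(t)>\alpha$, and \emph{good} otherwise. By
\eqref{HL}, there are at most $nd/2$ bad pairs $(i,t)$. There are at least
$n/2$ integers $t$ with $2^p\leq t\leq n-2^p$. So we can fix one of them at
which at most $d$ scales are bad.

Let $F_i=\{t+1,\dots,t+2^i\}$ and $P_k=\{t-2^k+1,\dots,t\}$, and define
\[
G(i,k)=2^{-i-k}\sum_{r\in F_i}\sum_{j\in P_k}\sum_{s\leq t}B_{rs}C_{sj}.
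\]
{\it We claim} that, for good scales $i$ and $k$,
\begin{equation}
\label{claim}
|G(i,k)|\leq2\alpha\,2^{-(i-k)/2}\quad\text{if }i>k,\qquad
|1-G(i,k)|\leq2\alpha\,2^{-(k-i)/2}\quad\text{if }i<k.
\end{equation}
Indeed, $B_{rs}C_{sj}$ vanishes unless $j\leq s\leq r$. If $i>k$, the nonzero
terms of $G(i,k)$ therefore have $s\in P_k$, $0\leq r-s<2^{i+1}$ and
$0\leq s-j<2^k$. Hence
\[
|G(i,k)|\leq2^{-(i+k)/2}\sum_{s\in P_k}f_i(s)g_k(s)
\leq2^{-(i+k)/2}\sum_{s\in P_k}\frac{w_i(s)+w_k(s)}2
\leq2^{-(i+k)/2}\,2^k\alpha.
\]
If $i<k$, we use that $\sum_sB_{rs}C_{sj}=A_{rj}=1$. Thus $1-G(i,k)$ is given
by the same formula as $G(i,k)$, with the inner sum taken over $s>t$. Its
nonzero terms have $s\in F_i$, $0\leq r-s<2^i$ and $0\leq s-j<2^{k+1}$. Since
$F_i\cup\{t\}$ is an interval containing $t$,
\[
|1-G(i,k)|\leq2^{-(i+k)/2}\sum_{s\in F_i}f_i(s)g_k(s)
\leq2^{-(i+k)/2}(2^i+1)\alpha.
\]
So \eqref{claim} holds.

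Let $q$ be the least integer with $2^{q/2}>16\alpha$, and suppose that
$2dq+d\leq p$. Let $i_0$ be the least good scale, and inductively let $i_{l+1}$
be the least good scale which is at least $i_l+q$. No bad scale is skipped
twice, so $i_l\leq lq+d$, and $i_0,\dots,i_{2d}$ are all defined. Consider the
$d\times d$ matrix
\[
H_{ab}=G(i_{2a-2},i_{2b-1})-G(i_{2a},i_{2b-1}),\qquad1\leq a,b\leq d.
\]
If $G(i,k)$ were exactly $1$ for $i<k$ and $0$ for $i>k$, then $H$ would be the
identity. As $|i_{2a}-i_{2b-1}|\geq|2a-2b+1|\,q$, we get from \eqref{claim},
for every $b$,
\[
\sum_{a=1}^d|H_{ab}-\delta_{ab}|\leq8\alpha\sum_{l\geq0}2^{-(2l+1)q/2}
\leq16\alpha\,2^{-q/2}<1.
\]
Hence $\|Hv\|_1$ has a positive minimum on the unit sphere of $\ell^1$, and
$\rank H=d$.

On the other hand, $H=RB^{[t]}S$. Here the $b$-th column of $S$ is the average
of the columns of $C$ indexed by $P_{i_{2b-1}}$, restricted to their first $t$
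entries. Each row of $R$ is a difference of two averaging functionals, so
$R\one=0$. By \eqref{rank} this forces $\rank H\leq d-1$, a contradiction.

Consequently $p<2dq+d$, so that $n<2^{p+3}\leq2^{2dq+d+2}$. Therefore
\[n^{1/(4d)}\leq2\cdot2^{q/2}\leq32\sqrt2\,\alpha\lesssim E/d.\]
\boite

\section{Rational mechanisms}
\label{upper}
The use of Toeplitz matrices with rational symbol to save memory is taken from
\cite{DMPST}. Our symbol has zeros and poles that alternate along a geometric
progression. Such ladders are a traditional model of $1/f$ noise
\cite{Keshner}, and geometric nodes also underlie Newman's approximation of
$|x|$ \cite{Newman}. The gain over \cite{DMPST} arises because only the
relative error of the symbol matters, and it enters the criterion to second
order.

\begin{theorem}
\label{up}
For all $n\geq4$ and $d\geq1$, there is a factorization $A=BC$ into lower
triangular Toeplitz matrices, computable with $d$ registers by a linear
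time-invariant recursion, such that $\err(B,C)\lesssim d\,n^{1/(4d)}$. If
$d\geq L$, it also satisfies
\[\err(B,C)-L/\pi\lesssim1+Le^{-2\pi^2d/L}.\]
\end{theorem}
{\it Proof:} put $h=L/(2d)$, $a_j=e^{-(2j-1)h}$ and $b_j=e^{-2jh}$, so that
\[1>a_1>b_1>\dots>a_d>b_d=1/n.\]
Write $s=(1-z)/(1+z)$. With a constant $\kappa>0$ to be fixed below, define
\[
\rho(z)=\kappa\prod_{j=1}^d\frac{s+a_j}{s+b_j},\qquad
\beta(z)=\rho(z)\,\frac{s+1/n}s,\qquad
\gamma(z)=\frac1{(1-z)\beta(z)}.
\]
Because $(1+z)(s+a)=(1+a)-(1-a)z$, both $\rho$ and $\gamma$ are holomorphic in
a neighborhood of $\overline\DD$. Denote Taylor coefficients by
$\rho_k,\beta_k,\gamma_k$, and let $B_{ij}=\beta_{i-j}$ and
$C_{ij}=\gamma_{i-j}$ for $i\geq j$. Then $BC=A$.

The function $\beta$ has $d$ simple real poles, one of them at $1$, and it is
finite at infinity. So $\beta(z)=\omega_0+\sum_{j=1}^d\omega_j/(1-\lambda_jz)$,
with real coefficients and $\lambda_d=1$. The mechanism is thus computed by
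\[
w_t^j=\lambda_jw_{t-1}^j+\omega_j\xi_t\quad(j<d),\qquad
w_t^d=w_{t-1}^d+\omega_d\xi_t+x_t,\qquad
y_t=\omega_0\xi_t+\sum_{j=1}^dw_t^j.
\]

We turn to the error, whose square is
$\sum_{k<n}\beta_k^2\cdot\sum_{k<n}\gamma_k^2$. For $z=e^{\mathrm i\theta}$ and
$\tau=\tan(\theta/2)$,
\[
|\rho(z)|^2=S(\tau):=\kappa^2\prod_{j=1}^d\frac{\tau^2+a_j^2}{\tau^2+b_j^2}.
\]
Each factor $1+(a_j-b_j)/(s+b_j)$ of $\rho$ has non-negative Taylor
coefficients, and $1/s=1+2z+2z^2+\cdots$. Hence
$0\leq\beta_k\leq\rho_k+2\rho(1)/n$. Since $\sum\rho_k=\rho(1)=S(0)^{1/2}$,
Parseval's identity gives
\begin{equation}
\label{norms}
\sum_{k<n}\beta_k^2\leq\frac2\pi\int_0^\infty\frac{S(\tau)\,d\tau}{1+\tau^2}
+\frac{8S(0)}n,\qquad
\sum_{k\geq0}\gamma_k^2
=\frac1{2\pi}\int_0^\infty\frac{d\tau}{(\tau^2+n^{-2})S(\tau)}.
\end{equation}

For $\tau=e^{-u}$ with $0\leq u\leq L$, set $\varphi(u)=\log(2\tau S(\tau))$.
Let
\[
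\ell(u)=\log(2\cosh u)-|u|=\log(1+e^{-2|u|}),\qquad
Z(u)=\frac h2-\operatorname{dist}(u,2h\ZZ).
\]
Up to an additive constant, $\varphi(u)$ equals
$-u-\sum_{j=1}^{2d}(-1)^j\log(2\cosh(u-jh))$. On $[0,L]$, the function
$-u-\sum_{j=1}^{2d}(-1)^j|u-jh|$ has the same slopes as $Z$. We may therefore
choose $\kappa$ so that
\[\varphi(u)=Z(u)-\sum_{j=1}^{2d}(-1)^j\ell(u-jh),\qquad0\leq u\leq L.\]
We compare $\varphi$ with
\[\psi(u)=Z(u)-\sum_{j\in\ZZ}(-1)^j\ell(u-jh),\]
which satisfies $\psi(u+h)=-\psi(u)$. The difference $\varphi-\psi$ is the sum
of two alternating series with decreasing terms, over $j\leq0$ and over $j>2d$.
Hence $-\ell(L-u)\leq\varphi(u)-\psi(u)\leq\ell(u)$, that is,
\begin{equation}
\label{compare}
e^{\varphi}\leq(1+\tau^2)\,e^{\psi},\qquad
e^{-\varphi}\leq\bigl(1+(n\tau)^{-2}\bigr)e^{-\psi}.
\end{equation}
So the range $1/n\leq\tau\leq1$ contributes at most
$\pi^{-1}\int_0^Le^{\psi}du$ to the first expression in \eqref{norms}, and at
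most $\pi^{-1}\int_0^Le^{-\psi}du$ to the second. As $L=2dh$, both are equal to
$\pi^{-1}\int_0^L\cosh\psi\,du$.

Next, $S$ is decreasing, and the inequalities $a_{j+1}<b_j$ give by telescoping
\[S(0)\leq2S(1/n),\qquad S(1)\leq2S(\infty).\]
Let $\mu=\max|\psi|$. By \eqref{compare}, $|\varphi|\leq\mu+\log2$. It follows
that $S/n$ on $[0,1/n]$, and $S$ on $[1,\infty)$, lie between $e^{-\mu}/8$ and
$2e^\mu$. The remaining contributions to \eqref{norms} are thus $O(e^\mu)$, and
\begin{equation}
\label{errbound}
\err(B,C)\leq\frac1\pi\int_0^L\cosh\psi(u)\,du+O(e^\mu).
\end{equation}

Splitting the series for $\psi$ at $u$ gives two alternating series, so
$|\psi-Z|\leq2\log2$. Also $|Z|\leq h/2$ and
$\int_0^Le^{|Z|}du\leq4d\,e^{h/2}$. Since $e^{h/2}=n^{1/(4d)}$, the first
assertion follows from \eqref{errbound}.

For the second, observe that $\psi''=-\sum_j(-1)^j\cosh^{-2}(u-jh)$ in the
sense of distributions, and that the Fourier transform of $\cosh^{-2}$ is
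$\pi\nu/\sinh(\pi\nu/2)$. As $\psi$ has mean zero, its Fourier series is
\[
\psi(u)=\sum_{k\geq1,\ k\text{ odd}}
\frac{2\cos(\pi ku/h)}{k\sinh(\pi^2kd/L)}.
\]
If $d\geq L$, this shows that $\mu\lesssim e^{-\pi^2d/L}$. Then
$\cosh\psi-1\lesssim e^{-2\pi^2d/L}$, and \eqref{errbound} gives the result.
\boite

\section{Memory thresholds}
\label{last}
Let $E(n,\infty)=\inf_dE(n,d)$ be the optimum with no constraint on memory. By
Theorem~\ref{main}, $L/\pi\leq E(n,\infty)\leq L/\pi+O(1)$.

\begin{corollary}
\label{thresholds}
Let $d=d(n)$ and $n\to\infty$.
\begin{itemize}
\item[(i)] $E(n,d)=O(\log n)$ if and only if $\liminf d/\log n>0$.
\item[(ii)] $E(n,d)/E(n,\infty)\to1$ if and only if $d/\log n\to\infty$. More
precisely, for $0<\varepsilon<1$ and $n$ large in terms of $\varepsilon$, the
least $d$ such that $E(n,d)\leq(1+\varepsilon)E(n,\infty)$ is
\[\frac{\log n}{2\pi^2}\Bigl(\log\frac1\varepsilon+O(1)\Bigr),\]
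where the implied constant is absolute.
\item[(iii)] $E(n,d)=E(n,\infty)+O(1)$ if and only if
\[d\geq\frac{\log n}{2\pi^2}\bigl(\log\log n-O(1)\bigr).\]
\end{itemize}
\end{corollary}
{\it Proof:} put $\delta=d/L$. If $\delta\leq1$, then
$E(n,d)/L\asymp\delta e^{1/(4\delta)}$ by \eqref{small}, and this is bounded
exactly when $\delta$ stays away from $0$. If $\delta\geq1$, then
$E(n,d)\lesssim L$. This proves (i). Next, $E(n,d)-L/\pi$ is bounded below by a
constant times $1+Le^{-2\pi^2\delta}$ for every $\delta$, by
Theorem~\ref{lowlarge}. It is bounded above by a constant times the same
quantity for $\delta\geq1$, by Theorem~\ref{up}. Comparing this quantity with
$\varepsilon L$ gives (ii), and comparing it with a constant gives (iii).
\boite

The binary tree mechanism already gives error $O(\log n)$ with logarithmic
memory, and the sufficiency of $d/\log n\to\infty$ in (ii) is essentially due
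to \cite{DMPST}. What is added here is necessity in all three statements, the
logarithmic dependence on $\varepsilon$, and the threshold in (iii). For fixed
$d$ the optimal error is of order $n^{1/(4d)}$; for instance, two registers
give $n^{1/8}$.

Since the lower bounds were proved for $e(n,d)$, the same conclusions hold when
the squared error is averaged over time. They also apply to streams with values
in $\RR^m$, when each coordinate receives an independent copy of the noise. In
that case the map $\Gamma_t$ in the proof of Proposition~\ref{relax} becomes
$\Gamma_t\otimes I_m$. A recursion with $D$ registers in total is therefore
subject to the lower bounds with $d=\lfloor D/m\rfloor$, however the registers
are shared between coordinates.

The results concern additive Gaussian noise, with each random number read once.
They do not cover other noise distributions, nor algorithms that recompute past
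noise from a pseudo-random seed. Finally, when $d/\log n$ tends to a positive
limit, we have determined $\pi E(n,d)/\log n-1$ only up to constant factors. We
do not know whether time-varying mechanisms improve on Toeplitz ones within
that margin.

\end{document}
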